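\documentclass[10pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage[mathscr]{eucal}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=false]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\V}[1]{\boldsymbol{#1}}
\newcommand{\I}{\mathbb I}
\newcommand{\K}{\mathbb K}
\newcommand{\UU}{\mathbb U}
\newcommand{\Y}{\mathbb Y}
\newcommand{\ga}{\V\gamma}
\newcommand{\Om}{\V\Omega}
\newcommand{\om}{\V\omega}
\newcommand{\calc}{\mathscr C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\title{Sharp Stability Criterion and Optimal Rate of Convergence\\ for a Heavy Top with an Interior Liquid-Filled Cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\mathscr S$ be a heavy rigid body with a fixed point and a cavity full of a Navier--Stokes liquid. The mass distribution is arbitrary, except that the center of mass $G$ is not the fixed point. We prove that every Leray--Hopf solution converges to a single steady rotation at the rate $O(t^{-1/3})$, and at the rate $O(t^{-1/2})$ if $G$ lies in a principal plane of inertia. Both exponents are optimal. The rate is exponential for all but finitely many values of the vertical angular momentum. We also prove that a steady rotation, degenerate or not, is stable if and only if it locally minimizes the amended potential. This decides the stability of the upright spinning top for all values of the parameters. In particular, at the critical spin the top is stable exactly when its axial moment of inertia exceeds $4/3$ of each of the other two.
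\end{abstract}

\section*{\large Introduction}
A top $\mathscr B$ moves under gravity about a fixed point $O$, and carries a cavity $\calc$ full of a viscous liquid $\mathscr L$. If the center of mass $G$ of $\mathscr S:=\mathscr B\cup\mathscr L$ lies on a principal axis of inertia through $O$, then $\mathscr S$ can spin as a rigid whole, at any constant rate $\lambda$, with $G$ vertically above $O$. Let $C$ be the moment of inertia about this axis, $A$ and $B$ the other principal moments, $M:=\max\{A,B\}$, and $\beta^2$ the product of the weight of $\mathscr S$ and $|OG|$. The classical sufficient condition for the stability of this \emph{upright spinning top} is
\begin{equation}\label{strict}
\lambda^2(C-M)>\beta^2 .
\end{equation}
It goes back to Sobolev and Rumyantsev; see \cite{MR}. The linearized problem was analyzed by Kostyuchenko, Shkalikov and Yurkin \cite{KSY}.

The rigorous nonlinear theory is more recent. Galdi, Mazzone and Mohebbi \cite{GMM} showed that \eqref{strict} gives stability in the class of weak solutions, and that, for $G$ on a principal axis, the terminal motions are uniform rotations about the vertical. Galdi and Mazzone \cite{GM} proved that under \eqref{strict} the top returns exponentially fast to the upright position after a small, sufficiently regular perturbation. They also obtained instability when $C<M$, and when $C>M$ and \eqref{strict} is reversed. Their spectral analysis needs $\lambda^2(C-A)\ne\beta^2\ne\lambda^2(C-B)$, and their theorems cover neither the critical spin nor the case $C=M$. Later, Cellarosi, Dutta and Mazzone \cite{CDM} established a linearization principle for normally stable and normally hyperbolic equilibria. Under assumptions on the configuration and on the data, they deduced that weak solutions converge exponentially to a steady state, also in norms stronger than the energy norm. Without gravity, exponential convergence holds with no exceptions \cite{DGMZ,Ga,MPS}.

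The aim of this paper is to treat the heavy top with no hypothesis of non-degeneracy, no restriction on the size of the data, and any position of $G\ne O$. We show that every weak solution $\V u$ tends to a steady state $\V u_\infty$ and that, in the energy norm,
\[
\|\V u(t)-\V u_\infty\|=O(t^{-1/3}).
\]
If $G$ lies in a principal plane, the exponent becomes $1/2$. Both rates are attained, so that exponential convergence is false in general; it can fail, however, only for finitely many values of the vertical angular momentum (Theorem \ref{th:conv}). We then give a necessary and sufficient condition for the stability of an arbitrary steady state (Theorem \ref{th:routh}). For the upright top it says that stability holds \emph{if and only if} either \eqref{strict} is satisfied, or
\begin{equation}\label{crit}
\lambda^2(C-M)=\beta^2\quad\text{and}\quad 3C>4M .
\end{equation}
This criterion is valid both for weak solutions and in the regularity class of \cite{GM}. The top returns to the upright position after every small perturbation in case \eqref{strict}, but not in case \eqref{crit} (Theorem \ref{th:top}).

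The proofs use Routh's amended potential, whose role for bodies containing liquid is explained in \cite{MR}, and \L ojasiewicz's method for proving that trajectories have finite length \cite{Lo}. For the use of this method in damped mechanical systems see \cite{HJ}; for the equivalence of stability and local minimality in analytic gradient flows see \cite{AK}. The amended potential is the same as for a top without liquid. Its critical points (Staude's rotations) and their bifurcations have been much studied \cite{Ka,LRSM,GR}, and we claim no novelty for the ratio $4/3$ as a bifurcation value. Two further ingredients are needed here. The first is an estimate showing that the relative velocity of the liquid controls the gradient of the amended potential \emph{linearly}. The second is the determination of the worst possible exponent in a one-sided gradient inequality for this potential.

The paper is organized as follows. Section 1 contains the equations and their basic structure. In Section 2 we prove the linear estimate just mentioned and reduce convergence to a gradient inequality on the sphere. That inequality is established in Section 3. Section 4 deals with strong solutions, and constructs slowly converging ones. The main theorems are stated and proved in Section 5.

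\section{\large Formulation of the Problem and the Amended Potential}
Let $\calc\subset\R^3$ be a bounded domain of class $C^2$, and let $\rho,\nu>0$ be the density and kinematic viscosity of $\mathscr L$. We work in a frame attached to $\mathscr B$ with origin $O$. The inertia tensor of $\mathscr S$ is $\I=\I_{\mathscr B}+\I_{\mathscr L}$, with $\I_{\mathscr B}$ positive definite. Let $\V b\neq\V0$ be the vector of length $\beta^2$ directed from $O$ to $G$. Denote by $\V v$ the relative velocity of $\mathscr L$, by $\om$ the angular velocity of $\mathscr B$, and by $\ga\in S^2$ the direction of gravity. Put
\[
\V a:=-\rho\,\I^{-1}\int_\calc\V x\times\V v,\qquad \Om:=\om-\V a ,
\]
so that $\I\Om$ is the total angular momentum. The equations of motion are \cite{GM,MR}
\begin{gather}
\V v_t+\V v\cdot\nabla\V v+\dot\om\times\V x+2\om\times\V v=\nu\Delta\V v-\nabla p,\qquad \operatorname{div}\V v=0,\qquad \V v|_{\partial\calc}=\V0,\label{NS}\\
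\I\dot\Om+\om\times\I\Om=\V b\times\ga,\qquad \dot\ga+\om\times\ga=\V0 .\label{EP}
\end{gather}
The unknown $\V u=(\V v,\Om,\ga)$ belongs to $X:=L^2_\sigma(\calc)\oplus\R^3\oplus\R^3$, with norm $\|\cdot\|$; using $\om$ in place of $\Om$ gives an equivalent norm. All data are understood to satisfy $|\ga|=1$. We write $(\cdot,\cdot)$ and $\|\cdot\|_2$ for the scalar product and norm of $L^2(\calc)$. The notation $f\lesssim g$ means $f\le c\,g$, and $f\asymp g$ means $f\lesssim g\lesssim f$. The constants may depend on the physical parameters and on a bound for $\|\V u\|$.

The total energy is
\[
E:=\tfrac12\mathcal E(\V v)+\tfrac12\Om\cdot\I\Om-\V b\cdot\ga,\qquad \mathcal E(\V v):=\rho\|\V v\|_2^2-\V a\cdot\I\V a .
\]
As is well known, $\mathcal E(\V v)\asymp\|\V v\|_2^2$. Indeed, $\I_{\mathscr L}\le\vartheta\I$ for some $\vartheta<1$, so that
\[
\V a\cdot\I\V a=-\rho(\V a\times\V x,\V v)\le(\vartheta\rho\,\V a\cdot\I\V a)^{1/2}\|\V v\|_2 .
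\]

A \emph{weak solution} is a triple with $\V v\in C_w([0,\infty);L^2_\sigma)\cap L^2_{\rm loc}([0,\infty);W_0^{1,2})$ and $\Om,\ga\in C^1([0,\infty))$ that satisfies \eqref{EP}, the identity
\begin{equation}\label{weak}
(\V v+\om\times\V x,\V\varphi)\Big|_{t_1}^{t_2}=\int_{t_1}^{t_2}\big[\nu(\V v,\Delta\V\varphi)+(\V v\cdot\nabla\V\varphi,\V v)-2(\om\times\V v,\V\varphi)\big]
\end{equation}
for all $t_1,t_2\ge0$ and all solenoidal $\V\varphi\in C_0^\infty(\calc)$, and the strong energy inequality
\begin{equation}\label{SEI}
E(t_2)+\rho\nu\int_{t_1}^{t_2}\|\nabla\V v\|_2^2\le E(t_1)\qquad\text{for $t_1=0$ and a.a.\ $t_1>0$, and all $t_2\ge t_1$.}
\end{equation}
Weak solutions exist for all data in $X$, by the Galerkin method; see \cite{GMM}. There $\V b$ lies on a principal axis, but the construction uses only the energy balance and the coercivity of $\mathcal E$, which hold for every $\V b$. By \eqref{SEI}, $\sup_t\|\V u(t)\|$ is bounded in terms of $\|\V u(0)\|$.

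By \eqref{EP}, the \emph{vertical angular momentum} $k:=\ga\cdot\I\Om$ is conserved. Define
\[
J(\ga):=\ga\cdot\I\ga,\qquad \V w:=\Om-\frac{k}{J(\ga)}\,\ga,\qquad V_k(\ga):=\frac{k^2}{2J(\ga)}-\V b\cdot\ga .
\]
The function $V_k$ on $S^2$ is the \emph{amended potential}; $\nabla V_k$ denotes its gradient on $S^2$. Since $\V w\cdot\I\ga=0$,
\begin{equation}\label{split}
E=\tfrac12\mathcal E(\V v)+\tfrac12\V w\cdot\I\V w+V_k(\ga).
\end{equation}

\begin{lemma}\label{le:F}
Let $\V F(\Om,\ga):=(\V b\times\ga-\Om\times\I\Om,\ \ga\times\Om)$. Then
\[
|(\I\dot\Om,\dot\ga)-\V F|\lesssim\|\V v\|_2,\qquad |\V F|\asymp|\V w|+|\nabla V_k(\ga)| .
\]
\end{lemma}
\begin{proof}
The first bound follows from \eqref{EP}. The angle between $\ga$ and $\I\ga$ stays away from $\pi/2$, and $\V w\perp\I\ga$. Hence $|\V w|\asymp|\ga\times\V w|=|\ga\times\Om|$. Moreover, $\nabla V_k$ is the tangential part of $-(k/J)^2\I\ga-\V b$, so the first component of $\V F$ equals $\ga\times\nabla V_k+O(|\V w|)$.
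\end{proof}

In particular, the steady states are the triples $\bar{\V u}=(\V0,k\bar\ga/J(\bar\ga),\bar\ga)$ with $\nabla V_k(\bar\ga)=\V0$.

\section{\large Convergence Properties of Weak Solutions}
The energy is dissipated only through $\V v$. The next lemma shows that $\V v$ nevertheless controls the other variables.

\begin{lemma}\label{le:obs}
Let $\V u$ satisfy \eqref{EP} and \eqref{weak} on an interval $\mathcal I=[t_0,t_0+1]$. Then
\[
\sup_{\mathcal I}\big(|\V w|+|\nabla V_k(\ga)|\big)+\int_{\mathcal I}\big(|\dot\Om|+|\dot\ga|\big)\lesssim d:=\int_{\mathcal I}\|\V v\|_2 .
\]
\end{lemma}
\begin{proof}
Fix $\chi\in C_0^\infty(\calc)$ with $\int\chi=1/2$. For a unit vector $\V e$, the field $\V\varphi=\operatorname{curl}(\chi\V e)$ satisfies $(\om\times\V x,\V\varphi)=\om\cdot\V e$. Thus \eqref{weak} gives
\[
|\om(t_2)-\om(t_1)|\lesssim\|\V v(t_1)\|_2+\|\V v(t_2)\|_2+d,\qquad t_1,t_2\in\mathcal I .
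\]
Let $\Om_0$ be the mean of $\Om$ over $\mathcal I$. Integrating in $t_1,t_2$ and using $|\V a|\lesssim\|\V v\|_2$, we find
\begin{equation}\label{mean}
\int_{\mathcal I}\big(|\om-\Om_0|+|\Om-\Om_0|\big)\lesssim d .
\end{equation}
Define $\ga_*$ and $\V h$ on $\mathcal I$ by
\[
(\dot{\V h},\dot\ga_*)=\V F(\Om_0,\ga_*),\qquad \ga_*(t_0)=\ga(t_0),\qquad \V h(t_0)=\I(\Om(t_0)-\Om_0).
\]
Comparing with \eqref{EP} and using \eqref{mean}, we obtain first $|\ga-\ga_*|\lesssim d$ and then $|\I(\Om-\Om_0)-\V h|\lesssim d$, uniformly on $\mathcal I$. In particular $\int_{\mathcal I}|\V h|\lesssim d$.

Since $\ga_*$ rotates uniformly about $\Om_0$, we have $\V h^{(4)}+|\Om_0|^2\ddot{\V h}=\V0$. The $L^1(\mathcal I)$ norm of a solution of this equation is a continuous function of $|\Om_0|$ and of the Cauchy data, and it is positive when the data have norm one. As $|\Om_0|$ ranges in a compact interval, it follows that
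\[
|\V h|+|\dot{\V h}|+|\ddot{\V h}|\lesssim d\quad\text{on }\mathcal I .
\]
Now $\V b\times\dot\ga_*=\ddot{\V h}$ and $\V b\cdot\dot\ga_*=\Om_0\cdot\dot{\V h}$. Because $\V b\ne\V0$, this gives $|\dot\ga_*|\lesssim d$. We have shown that $|\V F(\Om_0,\ga_*)|+|\Om-\Om_0|+|\ga-\ga_*|\lesssim d$. Hence $|\V F(\Om,\ga)|\lesssim d$ on $\mathcal I$, and Lemma \ref{le:F} concludes the proof.
\end{proof}

For integers $n\ge3$ set $r_n(t):=(1+t)^{-1/(n-2)}$. Set also $r_2(t):={\rm e}^{-\kappa t}$, with some $\kappa>0$.

\begin{proposition}\label{pr:conv}
Let $\V u$ be a weak solution.
\begin{itemize}
\item[\rm(a)] As $t\to\infty$, $\|\V v\|_2+|\V w|+|\nabla V_k(\ga)|\to0$, and $E$ and $V_k(\ga)$ have a common limit $E_\infty$.
\item[\rm(b)] Suppose that, for some $h\le E_\infty$, $L>0$ and integers $n\ge2$, $j_0\ge0$,
\begin{equation}\label{hyp}
\big(V_k(\ga(t))-h\big)_+^{1-1/n}\le L\,|\nabla V_k(\ga(t))|,\qquad t\ge j_0 .
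\end{equation}
Then $\dot\Om,\dot\ga\in L^1(0,\infty)$, and $\|\V u(t)-\V u_\infty\|=O(r_n(t))$ for some steady state $\V u_\infty$.
\item[\rm(c)] If \eqref{hyp} holds with $n=2$ and $j_0=0$, then $\|\V u(t)-\V u_\infty\|\le c\,(E(0)-h)^{1/2}{\rm e}^{-\kappa t}$ for all $t\ge0$. Here $c,\kappa>0$ depend on the solution only through $L$ and a bound for $\|\V u(0)\|$.
\end{itemize}
\end{proposition}
\begin{proof}
Put $D_j^2:=\int_j^{j+1}\|\nabla\V v\|_2^2$ and $T_j:=\sum_{i\ge j}D_i^2<\infty$. Choose $t_j\in(j,j+1)$ such that \eqref{SEI} holds from the time $t_j$ and $\|\nabla\V v(t_j)\|_2\le D_j$. By Lemma \ref{le:obs} and Poincar\'e's inequality,
\begin{equation}\label{Dj}
\sup_{[j,j+1]}\big(|\V w|+|\nabla V_k(\ga)|\big)+\int_j^{j+1}\big(|\dot\Om|+|\dot\ga|\big)\lesssim D_j,\qquad \int_j^{j+1}\Big|\frac{d}{dt}V_k(\ga)\Big|\lesssim D_j^2 .
\end{equation}
Inserting \eqref{split} and \eqref{Dj} in $E(t)\le E(t_j)$, we get
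\begin{equation}\label{vj}
\|\V v(t)\|_2\lesssim D_j+D_{j+1},\qquad t\in[j+1,j+2].
\end{equation}
Since $D_j\to0$, and $E(t_j)$ is non-increasing and bounded below, (a) follows.

Assume \eqref{hyp} and let $j\ge j_0$. Then
\[
\rho\nu\,T_{j+1}\le E(t_j)-h\lesssim D_j^2+D_j^{n/(n-1)} .
\]
The $D_j$ are bounded and $T_j=T_{j+1}+D_j^2$, so that $T_j^{1-1/n}\lesssim D_j$. As long as $T_j>0$, this yields
\[
T_j^{1/n}-T_{j+1}^{1/n}\ge\tfrac1nT_j^{1/n-1}D_j^2\gtrsim D_j,\qquad T_j-T_{j+1}\gtrsim T_j^{2-2/n}.
\]
The first inequality gives $\sum_{i\ge j}D_i\lesssim T_j^{1/n}$. By \eqref{Dj}, \eqref{vj} and (a), $\dot\Om$ and $\dot\ga$ are integrable and $\V u$ tends to a steady state, with
\[
\|\V u(t)-\V u_\infty\|\lesssim T_j^{1/n},\qquad t\ge j+1 .
\]
If $n=2$, the second inequality shows that $T_j$ decays geometrically. If $n>2$, it gives $T_{j+1}^{2/n-1}-T_j^{2/n-1}\gtrsim1$ as long as $T_{j+1}>0$, whence $T_j=O(j^{-n/(n-2)})$. This proves (b).

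For (c), note in addition that $\rho\nu T_0\le E(0)-h$. On $[0,1]$ we use \eqref{Dj} together with
\[
\|\V v(t)\|_2^2\lesssim E(0)-V_k(\ga(t))\lesssim E(0)-E_\infty+T_0\lesssim E(0)-h.\qedhere
\]
\end{proof}

\section{\large On the Critical Points of the Amended Potential}
We say that a critical point $\bar\ga$ of $V_k$ has property $({\rm L}_n)$ if
\[
\big(V_k(\ga)-V_k(\bar\ga)\big)_+^{1-1/n}\lesssim|\nabla V_k(\ga)|\quad\text{for $\ga$ near $\bar\ga$}.
\]
Clearly $({\rm L}_n)$ implies $({\rm L}_{n+1})$. We say that $\bar\ga$ is \emph{of type} $f(z,y)$ if $V_k-V_k(\bar\ga)=f(z,y)$ in smooth coordinates centered at $\bar\ga$. The types $\pm z^n\pm y^2$ and $\pm z^n$ have property $({\rm L}_n)$. Because only the positive part is involved, the types $-z^6\pm y^2$ have property $({\rm L}_2)$. We shall use the splitting lemma \cite{PS}: a critical point of a function of two variables whose Hessian has rank one is of type $\phi(z)\pm y^2$. The function $\phi$ is obtained by making the given function stationary in a non-degenerate variable.

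The function $V_0$ has just two critical points, both non-degenerate, and $V_{-k}=V_k$. So we may take $k>0$. With $\lambda:=k/J(\ga)$, a point $\ga$ is critical if and only if, for some $s\in\R$,
\begin{equation}\label{Staude}
\V b=\lambda^2\,\K\ga,\qquad \K:=s-\I .
\end{equation}
The Hessian at such a point is the form
\begin{equation}\label{Hess}
H(\V\xi,\V\eta)=\lambda^2\Big[\V\xi\cdot\K\V\eta+\frac4J(\V\xi\cdot\I\ga)(\V\eta\cdot\I\ga)\Big],\qquad\V\xi,\V\eta\perp\ga .
\end{equation}
We distinguish two cases, according to whether or not $\K$ is invertible. The critical points with invertible $\K$ form the curve
\[
\ga(s)=\frac{\K^{-1}\V b}{|\K^{-1}\V b|},\qquad\lambda(s)=|\K^{-1}\V b|^{1/2},\qquad k(s)=\lambda(s)J(\ga(s)).
\]
The function $k(s)^4$ is rational and positive, and it vanishes at infinity. Hence $k'(s)$ has finitely many zeros.

\begin{lemma}\label{le:nonres}
Suppose $\bar s$ is not an eigenvalue of $\I$. Let $\bar k=k(\bar s)$, and let $n-1$ be the order of the zero of $k(s)-\bar k$ at $\bar s$. Then the critical point $\ga(\bar s)$ of $V_{\bar k}$ is of type $\pm z^n\pm y^2$. Moreover $n\le6$, and if $n=6$ the type is $-z^6\pm y^2$. If $\V b$ is orthogonal to an eigenvector of $\I$, then $n\le4$.
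\end{lemma}
\begin{proof}
\emph{Step 1: the type.} For a matrix $\mathbb T$ write $\langle\mathbb T\rangle:=\ga(s)\cdot\mathbb T\ga(s)$, and put $m:=\langle\K^{-1}\rangle$. Differentiating in $s$,
\begin{equation}\label{der}
\ga'=-(\K^{-1}-m)\ga,\qquad\frac{\lambda'}{\lambda}=-\frac m2,\qquad J'=2-2m\langle\K\rangle,\qquad\frac{k'}k=\frac{4-(4s-3J)m}{2J}.
\end{equation}
Since $\ga(s)$ is critical for $V_{k(s)}$, we also have
\begin{equation}\label{along}
\nabla V_{\bar k}(\ga(s))=\frac{k(s)^2-\bar k^2}{2J^2}\,\nabla J(\ga(s)).
\end{equation}
At $\bar s$ this gives $H(\ga',\V\xi)=2\bar kk'J^{-2}\,\V\xi\cdot\I\ga$.

If $\V\xi\in\ker H$ and $\V\xi\cdot\I\ga=0$, then by \eqref{Hess} the vector $\K\V\xi$ is orthogonal both to the tangent plane and to $\ga$, so $\V\xi=\V0$. Therefore $\dim\ker H\le1$, and $H$ is non-degenerate if $k'(\bar s)\ne0$. This settles the case $n=2$.

Let $k'(\bar s)=0$. By \eqref{der}, at $\bar s$ we have $m\ne0$ and $J'=Jm/2\ne0$. So $\ga'\neq\V0$, and $\ga'$ spans $\ker H$. Write $V_{\bar k}-V_{\bar k}(\ga(\bar s))=\phi(z)\pm y^2$. Along the curve, $z'(\bar s)\ne0$. By \eqref{along}, $y(s)=O(|s-\bar s|^{n-1})$ and
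\begin{equation}\label{sign}
V_{\bar k}(\ga(s))-V_{\bar k}(\ga(\bar s))=\frac{\bar k\,k^{(n-1)}J'}{n!\,J^2}\Big|_{\bar s}\,(s-\bar s)^n+O(|s-\bar s|^{n+1}).
\end{equation}
As $2n-2>n$, the function $\phi(z(s))$ has the same leading term. Thus the type is $\pm z^n\pm y^2$.

\smallskip
\emph{Step 2: the derivatives of $k$.} Near $\bar s$ define
\[
\partial:=-\frac1m\frac d{ds},\quad \UU:=\frac{\K^{-1}}m,\quad \Y:=\UU-1,\quad\mu_j:=\langle\Y^j\rangle,\quad q:=\mu_2,\quad\ell:=\langle\UU^{-1}\rangle .
\]
Then $\mu_1=0$, $q=|\ga'|^2/m^2>0$ and $J=s-\ell/m$. From $\partial\ga=\Y\ga$ and $\partial\K^{-1}=\UU\K^{-1}$ we obtain $\partial m=(1+3q)m$ and $\partial\Y=(1+\Y)(\Y-3q)$. Consequently
\begin{equation}\label{rec}
\partial\ell=1-(1-3q)\ell,\qquad\partial\mu_j=(j+2)\mu_{j+1}+j(1-3q)\mu_j-3jq\,\mu_{j-1}.
\end{equation}
Introduce the quantities
\begin{align*}
R_1&:=s+(3\ell-4)/m, & R_2&:=1+2q-\ell,\\
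R_3&:=\mu_3-\tfrac38q(6q-1), & R_4&:=\mu_4-\tfrac3{16}q(36q^2+1),\\
R_5&:=\mu_5-\tfrac1{64}q(1512q^3+108q^2-18q-7).
\end{align*}
By \eqref{der} and \eqref{rec},
\[
\partial\log k=\frac{R_1}{2J},\qquad\partial R_1=\frac{6R_2}m,\qquad\partial R_2=8R_3-(1-3q)R_2,\qquad\partial q=4R_3+\tfrac12q(6q+1).
\]
Using the last identity and \eqref{rec} with $j=3,4$, we further get
\[
\partial R_3=5R_4+\tfrac92(1-6q)R_3,\qquad
\partial R_4=6R_5+4(1-3q)R_4-\big(81q^2+12q+\tfrac34\big)R_3 .
\]
Hence, for $1\le j\le5$, we have $n\ge j+2$ if and only if $R_1=\dots=R_j=0$ at $\bar s$. Moreover, if $n\ge6$, then at $\bar s$
\begin{equation}\label{k5}
k^{(5)}=-720\,\bar k\,m^4R_5/J,\qquad J'=2(1-\ell)=-4q<0 .
\end{equation}

\emph{Step 3: use of the dimension.} Suppose $n\ge5$, so that $R_2=R_3=0$ at $\bar s$. The Gram matrix of the vectors $\UU\ga$, $\Y\ga$, $\UU\Y\ga$, $\UU\Y^2\ga$ for the symmetric form $\V\xi\cdot\UU^{-1}\V\eta$ is
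\[
\begin{pmatrix}
1&0&q&q+\mu_3\\
0&2q&q&\mu_3\\
q&q&q+\mu_3&\mu_3+\mu_4\\
q+\mu_3&\mu_3&\mu_3+\mu_4&\mu_4+\mu_5
\end{pmatrix},
\]
where we used $\langle\Y^2\UU^{-1}\rangle=\ell-1=2q$. Let $S$ be the Schur complement of the upper left $2\times2$ block. Then
\[
S_{11}=\mu_3+\tfrac12q-q^2=\tfrac18q(1+10q)>0 .
\]
So the first three vectors span $\R^3$. This is impossible if $\V b$ is orthogonal to an eigenvector of $\I$, since all of them are then orthogonal to it. The last assertion of the lemma follows.

Suppose finally $n\ge6$, so that also $R_4=0$. Then
\begin{align*}
S_{12}&=\mu_4+(\tfrac12-q)\mu_3-q^2=\tfrac12q^2(1+9q),\\
S_{22}&=\mu_4+\mu_5-(q+\mu_3)^2-\frac{\mu_3^2}{2q}=R_5+\tfrac1{128}q\,(2376q^3+396q^2+22q+1).
\end{align*}
Four vectors in $\R^3$ are linearly dependent, and therefore
\[
0=\det S=S_{11}R_5+\tfrac1{1024}\,q^2(1+6q)^3(1+14q).
\]
Thus $R_5<0$ and $n=6$. By \eqref{k5}, the leading coefficient in \eqref{sign} is negative.
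\end{proof}

\begin{remark}\label{re:ex}
The value $n=5$ does occur. In an orthonormal basis, and for any $\lambda>0$, let
\[
\I=\begin{pmatrix}12&-\sqrt6&\sqrt6\\-\sqrt6&10&-2\\ \sqrt6&-2&21/2\end{pmatrix},\qquad
\V b=\lambda^2\begin{pmatrix}-4\\ \sqrt6\\-\sqrt6\end{pmatrix},\qquad
\bar\ga=\begin{pmatrix}1\\0\\0\end{pmatrix}.
\]
Then \eqref{Staude} holds with $s=8$, and
\[
m=-1,\qquad\UU=\begin{pmatrix}1&\sqrt{3/2}&0\\ \sqrt{3/2}&4&2\\0&2&2\end{pmatrix},\qquad\ell=4,\quad q=\tfrac32,\quad\mu_3=\tfrac92,\quad\mu_4=\tfrac{87}4 .
\]
So $R_1=R_2=R_3=0$ and $R_4=-21/16$, and $\bar\ga$ is of type $z^5\pm y^2$. The example is physically admissible. Indeed, the eigenvalues of $\I-8$ are the roots of $x^3-\frac{17}2x^2+7x-1$, which lie in $(0,8)$. The principal moments thus satisfy the strict triangle inequalities, while $|\V b|$ may be as small as we please.
\end{remark}

Now let $\bar\ga$ satisfy \eqref{Staude} with $N:=\ker\K\ne\{\V0\}$. Then $\V b\perp N$, so $\dim N\in\{1,2\}$. Denote by $\V\zeta$ the orthogonal projection of $\ga$ on $N^\perp$. On $S^2$ we have
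\begin{equation}\label{W}
V_k(\ga)=W_k(\V\zeta):=\frac{k^2}{2(s-\V\zeta\cdot\K\V\zeta)}-\V b\cdot\V\zeta .
\end{equation}
If $\dim N=2$, we call the top \emph{symmetric}; in this case $\V\zeta$ is the component of $\ga$ along $\V b$.

\begin{lemma}\label{le:res}
In this situation $\bar\ga$ has property $({\rm L}_4)$. It has property $({\rm L}_2)$ if $|\bar{\V\zeta}|<1$ and $4s\ne3J(\bar\ga)$. It is an isolated critical point, unless $\dim N=2$ and $|\bar{\V\zeta}|<1$. In the latter case the nearby critical points are those of the circle $\V\zeta=\bar{\V\zeta}$, and $\bar\ga$ is a local minimum only if $W_k''(\bar{\V\zeta})>0$.
\end{lemma}
\begin{proof}
Regard $W=W_k$ as a function on a neighborhood of $\bar{\V\zeta}$ in $N^\perp$, where $\K$ is invertible. By \eqref{Staude}, $\bar{\V\zeta}\ne\V0$ is a critical point of $W$, with Hessian
\[
D^2W=\lambda^2\big(\K+4J^{-1}\,\K\bar{\V\zeta}\otimes\K\bar{\V\zeta}\big).
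\]
This is degenerate exactly when $\bar{\V\zeta}\cdot\K\bar{\V\zeta}=-J/4$, that is, when $4s=3J$. In that case its kernel is $\R\bar{\V\zeta}$, and
\begin{equation}\label{cubic}
\frac{d^3}{dr^3}W(r\bar{\V\zeta})\Big|_{r=1}=\frac{2k^2}{J}\,\frac{d^3}{dr^3}\frac1{3+r^2}\Big|_{r=1}>0 .
\end{equation}

(i) Let $|\bar{\V\zeta}|<1$. Then $\ga\mapsto\V\zeta$ is a submersion at $\bar\ga$. If $\dim N=1$, the type is $\pm z^2\pm y^2$ when $4s\ne3J$, and $z^3\pm y^2$ otherwise. If $\dim N=2$, it is $\pm z^2$ or $z^3$, respectively.

(ii) Let $|\bar{\V\zeta}|=1$ and $\dim N=2$. Then $V_k=W(\sqrt{1-\eta}\,\bar{\V\zeta})$ with $\eta=|\ga-\V\zeta|^2$. By \eqref{cubic}, the type is $\pm(z^2+y^2)^2$ or $-(z^2+y^2)^3$.

(iii) Let $|\bar{\V\zeta}|=1$ and $\dim N=1$. In the plane $N^\perp$ use as coordinates the polar angle $\theta$, measured from $\bar{\V\zeta}$, and $\eta=1-|\V\zeta|^2$. Then $V_k=W(\theta,\tau^2)$, where $\tau$ is the component of $\ga$ along $N$.

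If $W_{\theta\theta}(0,0)\ne0$, we apply the splitting lemma to $W$ in the variable $\theta$. The remaining function of $\eta$ vanishes either to second order or, by \eqref{cubic}, to third order with a negative coefficient. So the type is $\pm z^4\pm y^2$ or $-z^6\pm y^2$.

If $W_{\theta\theta}(0,0)=0$, then $c_1:=W_{\theta\eta}(0,0)\ne0$, because the kernel of $D^2W$ can only be radial. We claim that $W(\theta,0)-W(0,0)$ vanishes to an order $j\in\{3,4\}$. To see this, add to $\I$ the orthogonal projection on $N$. This leaves \eqref{Staude} and the values of $V_k$ on $\{\tau=0\}$ unchanged, and makes $\K$ invertible. The new potential is even and non-degenerate in $\tau$, so its function $\phi$ is $W(\theta,0)-W(0,0)$. The claim now follows from the last assertion of Lemma \ref{le:nonres}. Thus, with $c_2\neq0$,
\[
W_\theta=(c_2+o(1))\theta^{j-1}+(c_1+o(1))\eta,\qquad W_\eta=(c_1+o(1))\theta+O(\eta).
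\]
For $\eta=\tau^2$ we deduce
\[
|\nabla V_k|\asymp|W_\theta|+|\tau W_\eta|\gtrsim|\theta|^{j-1}+\eta .
\]
Indeed, the term $W_\theta$ suffices unless $\eta\asymp|\theta|^{j-1}$, and in that region $|\tau W_\eta|\asymp|\theta|^{(j+1)/2}\ge|\theta|^{j-1}$. So $\bar\ga$ is isolated, and
\[
|V_k-V_k(\bar\ga)|\lesssim|\theta|^j+|\theta|\eta+\eta^2\lesssim|\nabla V_k|^{j/(j-1)},
\]
which gives $({\rm L}_j)$. In all other cases the assertions can be read off from the type.
\end{proof}

We can now collect the results of this section.

\begin{theorem}\label{th:loj}
For every $k$, each critical point of $V_k$ has property $({\rm L}_5)$. If $\V b$ is orthogonal to an eigenvector of $\I$, each has property $({\rm L}_4)$. There is a finite set $\mathcal K=\mathcal K(\I,\V b)\subset\R$ such that, for $k\notin\mathcal K$, each has property $({\rm L}_2)$.
\end{theorem}
\begin{proof}
Only the last assertion remains to be checked. In Lemma \ref{le:nonres}, $({\rm L}_2)$ can fail only at the finitely many zeros of $k'(s)$. In Lemma \ref{le:res}, $s$ takes at most three values, and for each of them $\bar{\V\zeta}=\lambda^{-2}\K^{-1}\V b$, the inverse being taken in $N^\perp$. Each of the conditions $|\bar{\V\zeta}|=1$ and $\bar{\V\zeta}\cdot\K\bar{\V\zeta}=-s/3$ holds for at most one $\lambda>0$, which then determines $k=\lambda(s-\bar{\V\zeta}\cdot\K\bar{\V\zeta})$.
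\end{proof}

\section{\large Properties of Strong Solutions}
Let ${\rm P}$ be the Helmholtz projection, $\V A_0=-\nu{\rm P}\Delta$ the Stokes operator, and $X_\alpha:={\sf D}(\V A_0^\alpha)\oplus\R^3\oplus\R^3$. As in \cite{GM}, we fix $\alpha\in(3/4,1)$, so that $\|\V v\cdot\nabla\V v'\|_2\lesssim\|\V A_0^\alpha\V v\|_2\|\V A_0^\alpha\V v'\|_2$.

The operator $\V M\V v:=\V v+{\rm P}(\V a\times\V x)$ is bounded and symmetric on $L^2_\sigma$, and $\rho(\V M\V v,\V v)=\mathcal E(\V v)$. Hence $\V A:=\V M^{-1}\V A_0$ is positive and self-adjoint for an equivalent scalar product, and has compact inverse. By interpolation, ${\sf D}(\V A^\alpha)={\sf D}(\V A_0^\alpha)$. Equation \eqref{NS} becomes
\begin{equation}\label{evol}
\V v_t+\V A\V v=-\V M^{-1}{\rm P}\big(\dot\Om\times\V x+2\om\times\V v+\V v\cdot\nabla\V v\big),
\end{equation}
with $\dot\Om$ given by \eqref{EP}. By the theory of semilinear parabolic equations \cite[\S3.3]{He}, data in $X_\alpha$ generate a unique maximal \emph{strong solution}
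\[
\V u\in C([0,t^*);X_\alpha)\cap C((0,t^*);X_1)\cap C^1((0,t^*);X),
\]
and $t^*=\infty$ if $\V u$ is bounded in $X_\alpha$. It satisfies \eqref{SEI} with equality. So it is a weak solution if $t^*=\infty$, and in any case its restriction to $[0,T]$, $T<t^*$, can be continued as a weak solution.

Our first result transfers estimates from $X$ to $X_\alpha$.

\begin{lemma}\label{le:smooth}
Let $\bar{\V u}$ be a steady state and $\V u$ a strong solution. If
\[
\varepsilon:=\|\V A_0^\alpha\V v(0)\|_2+\sup_{t<t^*}\|\V u(t)-\bar{\V u}\|
\]
is small enough, then $t^*=\infty$ and $\|\V u(t)-\bar{\V u}\|_{X_\alpha}\lesssim\varepsilon$. If, in addition, $\|\V u(t)-\V u_\infty\|=O(r_n(t))$ for a steady state $\V u_\infty$, the same holds in $X_\alpha$, possibly with a smaller $\kappa$.
\end{lemma}
\begin{proof}
Let $f:=\|\V A^\alpha\V v\|_2$ and let $\V u_*$ be either $\bar{\V u}$ or $\V u_\infty$. The $L^2$ norm of the right side of \eqref{evol} is $\lesssim\|\V u-\V u_*\|+f^2$. Hence, for some $\delta>0$,
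\[
f(t)\lesssim{\rm e}^{-\delta t}f(0)+\int_0^t\frac{{\rm e}^{-\delta(t-\tau)}}{(t-\tau)^{\alpha}}\big(\|\V u(\tau)-\V u_*\|+f(\tau)^2\big)\,d\tau .
\]
With $\V u_*=\bar{\V u}$, a continuity argument gives $f\lesssim\varepsilon$. Next take $\V u_*=\V u_\infty$ and $\kappa\le\delta/2$, and divide by $r_n(t)\ge r_n(\tau)r_n(t-\tau)$. Since $f^2\lesssim\varepsilon f$, the quadratic term can be absorbed, and $\sup_{[0,T]}f/r_n$ is bounded independently of $T$.
\end{proof}

The second result shows that degenerate critical points do produce algebraic rates.

\begin{proposition}\label{pr:slow}
Let $\bar{\V u}$ be a steady state with vertical angular momentum $k$. Suppose that $\bar\ga$ is of type $z^n\pm y^2$ with $n\ge3$, or of type $|z|^4$ with $z\in\R^2$; in the second case put $n=4$. Then there are global strong solutions with the same $k$, starting arbitrarily close to $\bar{\V u}$ in $X_1$, such that
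\[
\|\V u(t)-\bar{\V u}\|\asymp t^{-1/(n-2)}\quad\text{as }t\to\infty .
\]
\end{proposition}
\begin{proof}
Let $\phi(z)$ denote $z^n$ or $|z|^4$; in the second case the variable $y$ is to be omitted. Note that $k\ne0$, because $\bar\ga$ is degenerate. We restrict the equations to the invariant manifold $\{|\ga|=1,\ \ga\cdot\I\Om=k\}$. Near $\bar{\V u}$ it has coordinates $U=(\V v,\V w,y,z)\in L^2_\sigma\oplus\R^4$, where $\V w$ is identified with its components in a smooth frame of $(\I\ga)^\perp$. The equations read $\dot U=\mathcal LU+\mathcal N(U)$. Here $\mathcal L$ is a bounded perturbation of $-\V A\oplus0$, so it generates an analytic semigroup and has compact resolvent. The map $\mathcal N$ is smooth from a neighborhood of $0$ in ${\sf D}(\mathcal L)$ to $L^2_\sigma\oplus\R^4$, and $\mathcal N(0)=0$, $D\mathcal N(0)=0$.

\smallskip
\emph{Step 1: the center space is the $z$-space.} By \eqref{split}, $U=0$ is a critical point of $E$, and the quadratic part $E_2$ of $E$ does not depend on $z$. The quadratic terms of the energy identity give
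\begin{equation}\label{E2}
\frac d{dt}E_2(U)=-\rho\nu\|\nabla\V v\|_2^2\quad\text{whenever }\dot U=\mathcal LU .
\end{equation}
Thus $\V v=\V0$ on $\ker\mathcal L$. By Lemma \ref{le:F}, $|\V F|\asymp|\V w|+|y|+|z|^{n-1}$, and so $\ker\mathcal L$ is the $z$-space.

A non-zero imaginary eigenvalue would give a non-constant periodic solution of $\dot U=\mathcal LU$. A Jordan block at $0$ would give a solution $U_1+tU_0$ with $0\neq U_0\in\ker\mathcal L$. In both cases \eqref{E2} forces $\V v\equiv\V0$. Let $\Om_1,\ga_1$ be the corresponding variations of $\Om,\ga$. The curl of the linearization of \eqref{NS} gives $\dot\Om_1=\V0$. Differentiating the linearization of \eqref{EP} in time, we see that $\V\xi:=\dot\ga_1$ satisfies
\[
\V b\times\V\xi=\V0,\qquad\dot{\V\xi}=-\bar\Om\times\V\xi,\qquad\V\xi\cdot\bar\ga=0 .
\]
So $\V\xi$ has constant length and is parallel to $\V b$, hence is constant. Then $\bar\Om\times\V\xi=\V0$. Since $\bar\Om$ is a non-zero multiple of $\bar\ga$, we get $\V\xi=\V0$. The solution is therefore constant, a contradiction.

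\smallskip
\emph{Step 2: the reduced equation.} Under the above properties of $\mathcal L$ and $\mathcal N$, the center manifold theorem \cite[Chapter 2]{HI} provides a locally invariant $C^2$ manifold in ${\sf D}(\mathcal L)$, tangent at $0$ to the center space. It is a graph over $z$, and the flow on it is $\dot z=g(z)$, with $g(0)=0$ and $Dg(0)=0$.

On this manifold $\|\dot{\V u}\|\lesssim|g|$. Multiplying \eqref{NS} by $\V v$ gives $\nu\|\nabla\V v\|_2^2=-(\V v_t+\dot\om\times\V x,\V v)$, so that $\|\V v\|_2\lesssim|g|$. Lemma \ref{le:F} then gives $|\V w|+|y|\lesssim|g|$. Hence
\begin{equation}\label{Ephi}
|E-E(\bar{\V u})-\phi(z)|\le c_1|g(z)|^2 .
\end{equation}
Given an integer $T$, choose $\epsilon$ so small that $T|Dg|\le\log2$ for $|z|\le2\epsilon$. A solution starting at $z_0$, $|z_0|<\epsilon$, satisfies
\[
|z(t)|\le2|z_0|,\qquad\tfrac12|g(z_0)|\le|g(z(t))|\le2|g(z_0)|,\qquad0\le t\le T .
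\]
Apply Lemma \ref{le:obs} on each unit interval. Since $|\dot z|\lesssim|\dot\ga|$, we obtain $E(0)-E(T)\ge c_2T|g(z_0)|^2$, with $c_2>0$ independent of $T$. Fix $T$ such that $c_2T\ge5c_1+1$. Then \eqref{Ephi} yields
\begin{equation}\label{drop}
|g(z_0)|^2\le\phi(z_0)-\phi(z(T)).
\end{equation}
The right side is $\lesssim|z_0|^{n-1}|g(z_0)|$, and therefore $|g(z)|\lesssim|z|^{n-1}$ near $0$.

Take $z_0\ne0$ small, and $z_0>0$ if $z$ is a scalar. By uniqueness $z(t)$ never vanishes, so $\phi(z(t))=|z(t)|^n$. By \eqref{drop}, $|z(jT)|$ is non-increasing in $j$. The solution is thus global and stays on the manifold. By Proposition \ref{pr:conv}, it converges to $\bar{\V u}$ at the rate $O(t^{-1/(n-2)})$. Finally, $\frac d{dt}|z|^{2-n}\lesssim1$ gives the lower bound.
\end{proof}

\section{\large Long-Time Behavior and Nonlinear Stability}
We are now ready to prove the main results. The first concerns data of arbitrary size.

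\begin{theorem}[Convergence and optimal rates]\label{th:conv}
Let $\I$ and $\V b\ne\V0$ be arbitrary. For every weak solution $\V u$ of \eqref{NS}--\eqref{EP} we have $\dot\Om,\dot\ga\in L^1(0,\infty)$, and there is a steady state $\V u_\infty$ such that, as $t\to\infty$,
\[
\|\V u(t)-\V u_\infty\|=
\begin{cases}
O(t^{-1/3})&\text{in all cases},\\
O(t^{-1/2})&\text{if $\V b$ is orthogonal to an eigenvector of $\I$},\\
O({\rm e}^{-\kappa t})\ \text{ for some }\kappa>0&\text{if $k$ is not in the finite set $\mathcal K(\I,\V b)$}.
\end{cases}
\]
The constants may depend on $\V u$. Neither of the exponents $1/3$ and $1/2$ can be increased.
\end{theorem}
\begin{proof}
Let $n=5,4,2$ in the three cases. By Theorem \ref{th:loj}, the inequality $(V_k-E_\infty)_+^{1-1/n}\lesssim|\nabla V_k|$ holds near every critical point in the compact set $\{V_k=E_\infty\}$. It is trivial near the other points of this set. So it holds in a neighborhood of the set, which contains $\ga(t)$ for large $t$ by Proposition \ref{pr:conv}(a). Proposition \ref{pr:conv}(b) gives the convergence and the rates. The rate $t^{-1/3}$ is attained by Remark \ref{re:ex} and Proposition \ref{pr:slow}. The rate $t^{-1/2}$ is attained in Theorem \ref{th:top}(b) below.
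\end{proof}

A steady state $\bar{\V u}$ is \emph{stable in $X$} if for each $\varepsilon>0$ there is $\delta>0$ such that every weak solution with $\|\V u(0)-\bar{\V u}\|<\delta$ satisfies $\sup_{t\ge0}\|\V u(t)-\bar{\V u}\|<\varepsilon$. \emph{Stability in $X_\alpha$} is defined in the same way, with strong solutions and the norm of $X_\alpha$. In both cases the perturbation is allowed to change $k$.

\begin{theorem}[Stability of steady states]\label{th:routh}
Let $\bar{\V u}$ be any steady state, with vertical angular momentum $\bar k$, and let $\alpha\in(3/4,1)$. The following are equivalent:
\begin{itemize}
\item[\rm(i)] $\bar{\V u}$ is stable in $X$;
\item[\rm(ii)] $\bar{\V u}$ is stable in $X_\alpha$;
\item[\rm(iii)] $\bar\ga$ is a local minimum, not necessarily strict, of $V_{\bar k}$.
\end{itemize}
\end{theorem}
\begin{proof}
By Lemma \ref{le:smooth}, (i) implies (ii).

Suppose (iii) fails. There are points $\ga_0$ arbitrarily close to $\bar\ga$ with $V_{\bar k}(\ga_0)<V_{\bar k}(\bar\ga)$. The data $(\V0,\bar k\ga_0/J(\ga_0),\ga_0)$ have $k=\bar k$ and energy $V_{\bar k}(\ga_0)$. Along any corresponding weak solution, $\ga(t)$ tends to a critical point of $V_{\bar k}$ with value less than $V_{\bar k}(\bar\ga)$. By Section 3, a fixed neighborhood of $\bar\ga$ contains no such point. Hence (ii) fails.

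Assume (iii), and first let $\bar\ga$ be an isolated critical point. It is then a strict minimum, and Routh's classical argument applies. Let $\mathcal U$ be an arbitrarily small closed cap about $\bar\ga$. As $\V u(0)\to\bar{\V u}$ in $X$, we have $E(0)\to V_{\bar k}(\bar\ga)$ and $V_k\to V_{\bar k}$ uniformly. So eventually $E(0)<\min_{\partial\mathcal U}V_k$, and by \eqref{SEI} and \eqref{split}, $\ga(t)$ cannot leave $\mathcal U$. Consequently
\[
\sup_{t\ge0}\big(\|\V v\|_2^2+|\V w|^2\big)\lesssim E(0)-\min_{\mathcal U}V_k\to0 ,
\]
which proves (i).

If $\bar\ga$ is not isolated, we must also exclude a drift along a circle of steady states. By Lemma \ref{le:res}, the top is symmetric, $|\bar{\V\zeta}|<1$ and $W_{\bar k}''(\bar{\V\zeta})>0$. The representation \eqref{W} holds for every $k$. Hence there is a compact interval about $\bar{\V\zeta}$, contained in $\{|\V\zeta|<1\}$, on which $W_k''\ge c_0>0$ and $W_k$ has an interior minimum $h_k$, for all $k$ near $\bar k$. On the corresponding band of $S^2$ we have $(V_k-h_k)^{1/2}\le L|\nabla V_k|$, with $L$ independent of $k$. As before, $\ga(t)$ cannot leave this band if $\V u(0)$ is close to $\bar{\V u}$. In particular $h_k\le E_\infty$. Proposition \ref{pr:conv}(c) now gives
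\[
\sup_{t\ge0}\|\V u(t)-\V u(0)\|\lesssim(E(0)-h_k)^{1/2},
\]
and the right side tends to zero as $\V u(0)\to\bar{\V u}$.
\end{proof}

We finally return to the upright top. Let $\I={\rm diag}(A,B,C)$ in the basis $\V e_1,\V e_2,\V e_3$, let $\V b=\beta^2\V e_3$, and put $\bar{\V u}_\lambda:=(\V0,-\lambda\V e_3,-\V e_3)$.

\begin{theorem}[The upright top]\label{th:top}
Let $\lambda\in\R$, $M=\max\{A,B\}$ and $\alpha\in(3/4,1)$. The state $\bar{\V u}_\lambda$ is stable, in $X$ or equivalently in $X_\alpha$, if and only if
\[
\lambda^2(C-M)>\beta^2,\qquad\text{or}\qquad\lambda^2(C-M)=\beta^2\ \text{ and }\ 3C>4M .
\]
Moreover, weak solutions starting close enough to $\bar{\V u}_\lambda$ in $X$ behave as follows.
\begin{itemize}
\item[\rm(a)] In the first case, they converge exponentially to the upright rotation $\bar{\V u}_{k/C}$.
\item[\rm(b)] In the second case, they converge to $\bar{\V u}_{k/C}$ exponentially if $|k|>|\lambda|C$, and at the rate $O(t^{-1/2})$ if $|k|=|\lambda|C$. The latter rate is attained. There are also data with $|k|<|\lambda|C$, arbitrarily close to $\bar{\V u}_\lambda$ in $X_1$, for which the limit is a tilted rotation.
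\end{itemize}
For strong solutions starting close enough to $\bar{\V u}_\lambda$ in $X_\alpha$, these rates hold in $X_\alpha$.
\end{theorem}
\begin{proof}
Use $(\gamma_1,\gamma_2)$ as coordinates near $-\V e_3$, and set $\eta:=\gamma_1^2+\gamma_2^2$, $\sigma:=(C-M)/C$ and $\bar k:=\lambda C$. Then
\[
J=C-(C-A)\gamma_1^2-(C-B)\gamma_2^2\le C(1-\sigma\eta),\qquad
V_{\bar k}\ge\psi(\eta):=\frac{\lambda^2C}{2(1-\sigma\eta)}+\beta^2\sqrt{1-\eta},
\]
with equality along the axis corresponding to $M$. By Theorem \ref{th:routh}, stability is equivalent to $\psi(\eta)\ge\psi(0)$ for small $\eta>0$. Now $2\psi'(0)=\lambda^2(C-M)-\beta^2$. When this vanishes,
\[
\psi(\eta)-\psi(0)=\beta^2\Big[\frac{4\sigma-1}8\,\eta^2+\frac{8\sigma^2-1}{16}\,\eta^3+O(\eta^4)\Big].
\]
For small $\eta>0$ this is positive if $\sigma>1/4$, and negative if $\sigma\le1/4$. Since $\sigma>1/4$ means $3C>4M$, the criterion is proved.

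In the two stable cases $\sigma>0$, and
\[
\gamma_1\frac{\partial V_k}{\partial\gamma_1}+\gamma_2\frac{\partial V_k}{\partial\gamma_2}
=\frac{k^2(C-J)}{J^2}-\frac{\beta^2\eta}{\sqrt{1-\eta}}
\ge\eta\Big[\frac{k^2\sigma}{C(1-\sigma\eta)^2}-\frac{\beta^2}{\sqrt{1-\eta}}\Big].
\]
The right side is positive on a fixed interval $0<\eta<\eta_0$, for all $k$ near $\bar k$ in case (a), and for all $|k|\ge|\bar k|$ in case (b). For these $k$, stability and the convergence in Theorem \ref{th:conv} force the limit to be $\bar{\V u}_{k/C}$. The Hessian of $V_k$ at $-\V e_3$ is positive definite when $k^2\sigma>C\beta^2$, and then Proposition \ref{pr:conv}(b) gives an exponential rate.

In case (b) with $k=\bar k$, the point $-\V e_3$ is of type $z^4+y^2$ if $A\ne B$, and of type $|z|^4$, $z\in\R^2$, if $A=B$. The rate $t^{-1/2}$ and its optimality follow from Propositions \ref{pr:conv}(b) and \ref{pr:slow}.

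In case (b) with $|k|<|\bar k|$, the point $-\V e_3$ is not a local minimum of $V_k$. Choose $k$ near $\bar k$ and $\ga_0$ near $-\V e_3$ with $V_k(\ga_0)<V_k(-\V e_3)$. For the data $(\V0,k\ga_0/J(\ga_0),\ga_0)$, the limit of $\ga(t)$ is close to $-\V e_3$ by stability, and differs from it by \eqref{SEI}.

The last assertion follows from Lemma \ref{le:smooth}.
\end{proof}

\begin{remark}
The stability criteria, the exponents and the set $\mathcal K$ depend only on $\I$ and $\V b$. Once these are given, the viscosity and the shape of the cavity enter the estimates only through the constants.
\end{remark}

\end{document}
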